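\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Id}{Id}
\def\R{{\mathbb R}}
\def\bP{{\bf P}}
\def\bE{{\bf E}}
\def\n{{\bf n}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\prt{\partial}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\<{\langle}
\def\>{\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Coalescence of reflected Brownian motions in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

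\begin{abstract}
We prove that two reflected Brownian motions in a bounded convex domain in $\R^d$, started at different points and driven by the same Brownian motion, can meet only on a flat $(d-1)$-dimensional face. No smoothness is assumed. For planar domains, and for piecewise analytic domains in any dimension, typical pairs meet if and only if some product of projections onto such faces vanishes. The proofs rest on a lower bound for the rank of the derivative of the flow.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the question of whether two trajectories in a flow of reflected Brownian motions can meet. We describe the problem and our answer first, then the method, and then the related literature.

Let $D\subset\R^d$, $d\ge2$, be a bounded convex domain, and let $X$ and $Y$ be normally reflected Brownian motions in $D$ which start at distinct points $x$ and $y$ and have the same driving Brownian motion. Convexity makes $|X_t-Y_t|$ nonincreasing. In a cube the distance reaches $0$ in finite time, because this happens in each coordinate. Cranston and Le Jan showed that it never reaches $0$ in a disc \cite{CLJ1} or, more generally, in a smooth convex planar domain satisfying a curvature condition \cite{CLJ2}. Sheu \cite{Sh} proved the same for reflection on a sphere. As far as we know, the problem of deciding which convex domains have this noncoalescence property has remained open, both for nonsmooth planar domains and in dimensions $d\ge3$. In the latter case the results just quoted do not cover even an ellipsoid.

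We solve this problem for all bounded convex domains. Call a $(d-1)$-dimensional face of $D$ a facet. Theorem \ref{thm:facet} says that if $X$ and $Y$ meet, then they meet on a facet, and for some time beforehand $X-Y$ is perpendicular to that facet. It follows that noncoalescence holds for all pairs of starting points if and only if $D$ has no facet. In particular, it holds in every strictly convex domain, however rough.

When there are facets, one may ask which pairs can meet. Associate with each facet the orthogonal projection onto the hyperplane parallel to it. Theorem \ref{thm:words} says that $X$ and $Y$ can meet only if some finite product of these projections annihilates $x-y$. This gives a dichotomy. Either some product is zero, and the flow collapses the whole domain to a point in finite time, or almost no pair ever meets. We prove this second theorem for all convex planar domains and, in higher dimensions, under either of two assumptions, one of which covers all polytopes and all semialgebraic convex domains. We do not know whether these assumptions can be removed.

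The argument has two parts. The flow is a Lipschitz function of the starting point, and the gradient of a Lipschitz function vanishes almost everywhere on its zero set. Hence, if $X$ and $Y$ meet, the derivatives of the flow along the two trajectories are equal. This use of locality is familiar from the work of Bouleau and Hirsch \cite{BoH}. The second part is to show that over short time intervals the derivative has rank at least $d-1$. Its kernel then records the normal vector at the next visit to the boundary, so $X$ and $Y$ must keep meeting the same normals.

For smooth domains, the derivative is described by the multiplicative functional of \cite{A,IW,H}; see \cite{B1}, and see \cite{DZ,An} for orthants and polyhedra. Burdzy and Lee \cite{BL} proved that this functional has rank $d-1$ in $C^2$ domains, under a condition on perpendicular normals. Their proof bounds a long product of projections from below, using the fact that each factor shortens a tangent vector only to second order in the angle between successive normals. We use that device in the proof of Theorem \ref{thm:facet}. However, their bound on the angles requires a Lipschitz normal field, while the corners of a convex domain may be dense in its boundary. We obtain the rank instead from an It\^o formula for the adjugate of the derivative applied to the gradient of a capacitary potential. Curvature does not appear in this formula.

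Several other papers study these couplings. Burdzy and Chen \cite{BC} proved that the distance tends to $0$ in polygons and in certain Lipschitz planar domains. Burdzy, Chen and Jones \cite{BCJ} found the exponential rate of convergence, and hence noncoalescence, for a class of $C^4$ planar domains which need not be convex. The special role of perpendicular flat pieces of the boundary is pointed out in \cite{BL} and \cite{P}, and we claim no novelty for convex polygons. Simultaneous visits to the boundary, which are the main obstacle in our proof, do occur; see \cite{Sh,B2}. Finally, the flow is not injective even in a disc \cite{P}, so the exceptional null sets in our theorems must depend on $x$ and $y$.

\section{Deterministic Skorokhod equation}

\subsection{Geometric Preliminaries}

From now on, $D\subset\R^d$, $d\ge2$, is a nonempty bounded open convex set, and $\B(x,r)$ denotes an open ball. A {\it normal} at $p\in\prt D$ is a unit vector $\nu$ such that $\<q-p,\nu\>\ge0$ for all $q\in D$. The point $p$ is {\it regular} if it has only one normal, denoted $\n(p)$, and {\it singular} otherwise. A limit of normals at points $p_k\to p$ is a normal at $p$. Hence all normals at points near a regular point $p$ are close to $\n(p)$. We refer to this as continuity of $\n$.

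A subset of $\prt D$ is {\it null} if it has zero surface measure. The singular points form a null set. The {\it face} with normal $\nu$ is the set of boundary points at which $\nu$ is a normal. It is a convex subset of a hyperplane, and it is called a {\it facet} if it is not null. Let $\N$ be the set of normals of facets. This set is at most countable.

Write $\pi_\nu z=z-\<z,\nu\>\nu$. A {\it word} is a matrix
\[
\Pi=\pi_{\nu_k}\cdots\pi_{\nu_1},\qquad k\ge0,\quad \nu_1,\dots,\nu_k\in\N,
\]
where the empty product is $\Id$. Let $\K$ be the union of the kernels of all words.

The adjugate of a $d\times d$ matrix satisfies $J\adj J=(\adj J)J=(\det J)\Id$ and $\adj(J_2J_1)=\adj J_1\adj J_2$. It is nonzero if and only if $J$ has rank at least $d-1$. If the operator norm satisfies $\|J\|\le1$, then $\|\adj J\|\le1$. If in addition $J\nu=0$ and $J^\top\nu'=0$ for unit vectors $\nu$ and $\nu'$, then
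\begin{equation}\label{eq:adj}
\adj J=c\,\nu(\nu')^\top\qquad\text{for some } c\in[-1,1].
\end{equation}

\subsection{Analytic Preliminaries}

The next lemma supplies a substitute for a smooth extension of the normal field. The operators $\prt_i$ and $\Delta$ act on the Cartesian components of vector fields and differential forms.

\begin{lemma}\label{lem:pot}
There exist convex domains $D_k\uparrow D$ with $C^\infty$ boundaries, satisfying $\ol D_k\subset D$ and $\sup_{x\in D}\dist(x,D_k)\le2^{-k}$, a smooth vector field $V$ on $D$, and a smooth function $\Lambda\colon D\to[0,\infty)$, with the following properties.
\begin{enumerate}
\item[(i)] On $\prt D_k$, the field $V$ is perpendicular to $\prt D_k$, $\dive V=0$, and the inward normal derivative of $\Lambda$ is nonpositive.
\item[(ii)] $V$ and $\Delta V$ are bounded, $\nabla V\in L^2(D)$, and $\Delta\Lambda\in L^1(D)$.
\item[(iii)] $|V|=c_0e^{-\Lambda}$ near $\prt D$, for a constant $c_0>0$.
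\item[(iv)] $\Lambda(x)\to\infty$ as $x$ tends to a singular point of $\prt D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a closed ball $K\subset D$. Let $w$ be the continuous function which equals $1$ on $K$, vanishes outside $D$, and is harmonic in $D\setminus K$. By Lewis's theorem on convex rings \cite{L}, which extends work of Gabriel, the sets $\{w>\eps\}$, $0<\eps<1$, are convex, and $g=|\nabla w|$ does not vanish in $D\setminus K$.

We first bound $g$. Let $x\in D$, let $q$ be a nearest boundary point, and let $\delta=|x-q|\le r$, where $\B(q,4r)\cap K=\emptyset$. In $\B(q,4r)$ the function $w$ is subharmonic and vanishes on one side of a hyperplane through $q$. Comparison with harmonic measure in a half-ball gives $w\le C(\delta/r)\sup_{\B(q,4r)}w$ on $\B(x,\delta)$. By the interior gradient estimate,
\begin{equation}\label{eq:grad}
g(x)\le Cr^{-1}\sup_{\B(q,4r)}w.
\end{equation}
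With $r$ fixed, this shows that $g$ is bounded near $\prt D$. If $p$ is singular, then $D$ lies in a wedge of angle $\theta<\pi$ whose edge contains $p$. The wedge carries a positive harmonic function which is homogeneous of degree $\pi/\theta$ about $p$, so $w(z)\le C|z-p|^{\pi/\theta}$ by the maximum principle. Taking $r=|x-p|$ in \eqref{eq:grad}, we see that $g(x)\to0$ as $x\to p$.

At a point of $D\setminus K$, choose orthonormal coordinates whose last axis points along $\nabla w$. Let $S\ge0$ be the second fundamental form of the level surface, and let $H$ be its trace. Then $\prt_i\prt_jw=-gS_{ij}$ for $i,j<d$, and $\prt_i\prt_dw=\prt_ig$ for all $i$. Since $w$ is harmonic, $\prt_dg=gH\ge0$. Writing $|\cdot|$ for the Hilbert--Schmidt norm, we obtain
\[
\Delta g^2=2|\nabla^2w|^2,\qquad
\Delta\log g=\frac{|\nabla^2w|^2-2|\nabla g|^2}{g^2}=|S|^2-H^2\le0.
\]
The divergence theorem on $R_\eps=\{\eps<w<1/2\}$ now gives
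\[
\int_{R_\eps}|\nabla^2w|^2\le\int_{\{w=1/2\}}g^2H,
\qquad
\int_{R_\eps}|\Delta\log g|\le\int_{\{w=\eps\}}H.
\]
The last integral is a constant multiple of the $(d-2)$-nd intrinsic volume of $\{w\ge\eps\}$. Intrinsic volumes of convex bodies are monotone under inclusion \cite{Sch}, so both bounds are uniform in $\eps$.

Let $\chi\colon[0,1]\to[0,1]$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,1]$. Let $c_0$ be the supremum of $g$ on $\{0<w\le3/4\}$, and put
\[
V=\chi(w)\nabla w,\qquad \Lambda=\chi(w)\log(c_0/g),\qquad D_k=\{w>\eps_k\},
\]
where $\eps_k<1/2$ decreases to $0$ sufficiently fast. Properties (i)--(iv) follow from the preceding estimates and the fact that $\Delta V$ has compact support in $D$.
\end{proof}

\subsection{The Derivative of the Flow}

We recall Tanaka's theorem \cite{T}. For a continuous path $b\colon[0,\infty)\to\R^d$, a time $s\ge0$ and a point $x\in\ol D$, there is a unique continuous $\phi\colon[s,\infty)\to\ol D$ such that
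\begin{equation}\label{eq:sk}
\phi_t=x+b_t-b_s+\int_s^t\nu_u\,d\ell_u.
\end{equation}
Here $\ell$ is continuous and nondecreasing, $\ell_s=0$, the measure $d\ell$ is carried by $\{u:\phi_u\in\prt D\}$, and $\nu_u$ is a normal at $\phi_u$. The solution depends continuously on $(x,b)$, uniformly on bounded time intervals. Write $\Phi_{s,t}(x)=\phi_t$. Uniqueness gives $\Phi_{s,t}=\Phi_{u,t}\circ\Phi_{s,u}$ for $s\le u\le t$. Two solutions with the same driving path satisfy
\begin{equation}\label{eq:contr}
d|\phi-\phi'|^2=2\<\phi-\phi',\nu\>\,d\ell+2\<\phi'-\phi,\nu'\>\,d\ell'\le0,
\end{equation}
so $\Phi_{s,t}$ is $1$-Lipschitz.

The following is a convex version of an observation on cone points in \cite{B2}.

\begin{lemma}\label{lem:half}
If $t>s$ and $\phi_t\in\prt D$, then there is a normal $m$ at $\phi_t$ such that $\<b_u-b_t,m\>\ge0$ for all $u<t$ sufficiently close to $t$.
\end{lemma}

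\begin{proof}
The convex hull of the normals at $\phi_t$ is compact, and it does not contain $0$ because $D$ is open. Let $m$ be its point of least norm, rescaled to length $1$. Then $m$ is a normal at $\phi_t$. It has positive inner product with every normal at $\phi_t$, and hence with every normal at nearby points. Now use the identity $b_u-b_t=\phi_u-\phi_t+\int_u^t\nu\,d\ell$.
\end{proof}

\begin{lemma}\label{lem:der}
Suppose that $x\in D$, $\phi_t\in D$, and $\Phi_{s,t}$ has derivative $J$ at $x$.
\begin{enumerate}
\item[(i)] If a linear subspace $N$ contains all normals at all boundary points in a neighborhood of $\phi([s,t])$, then $J-\Id$ has range in $N$ and vanishes on $N^\perp$. In particular, $J=\Id$ if $\phi$ avoids $\prt D$ on $[s,t]$.
\item[(ii)] If $\phi$ visits $\prt D$ for the last time in $[s,t]$ at $\sigma$, and $\phi_\sigma$ is regular, then $J^\top\n(\phi_\sigma)=0$.
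\item[(iii)] If $\phi$ visits $\prt D$ for the first time at $\tau<t$, the point $\phi_\tau$ is regular, and $\ell_u>0$ for all $u>\tau$, then $J\n(\phi_\tau)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:sk} and \eqref{eq:contr}, $\Phi_{s,t}(x')-x'-(b_t-b_s)\in N$ for $x'$ near $x$. Thus $J-\Id$ has range in $N$. For $v\perp N$ we get $|v|^2\ge|Jv|^2=|v|^2+|Jv-v|^2$, so $Jv=v$.

(ii) Let $m=\n(\phi_\sigma)$, and let $\phi'$ start at a point $x'$ near $x$. During $[\sigma,t]$, the path $\phi'$ can visit $\prt D$ only near $\phi_\sigma$, where all normals have positive inner product with $m$. Hence
\[
\<\phi'_t-\phi_t,m\>\ge\<\phi'_\sigma-\phi_\sigma,m\>\ge0.
\]
So $\<\Phi_{s,t}(\cdot),m\>$ has a local minimum at $x$.

(iii) Let $p=\phi_\tau$ and $m=\n(p)$, and let $\phi^\eps$ start at $x+\eps m$. Since $p$ is regular, $p+\eps_0m\in D$ for some $\eps_0>0$. By convexity, $q+\eps m\in D$ for all $q\in\ol D$ near $p$ and all $\eps\in(0,\eps_0]$. It follows that $\phi^\eps=\phi+\eps m\in D$ on $[s,\tau]$ when $\eps$ is small.

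Fix $\delta\in(0,1)$. Choose $t'\in(\tau,t)$ so that, for small $\eps$, all normals met by $\phi$ or $\phi^\eps$ during $[\tau,t']$ are within $\delta$ of $m$. Let $\rho$ be the first time at which $\ell=\eps$ or $\phi^\eps\in\prt D$. If $\eps<\ell_{t'}$, then $\rho<t'$ and
\[
\phi^\eps_\rho-\phi_\rho=(\eps-\ell_\rho)m+e,\qquad |e|\le\delta\eps.
\]
If $\ell_\rho<\eps$, there is a normal $\nu$ at $\phi^\eps_\rho$. It satisfies $\<\phi^\eps_\rho-\phi_\rho,\nu\>\le0$ and $\<m,\nu\>\ge1/2$, so $\eps-\ell_\rho\le2\delta\eps$. In either case $|\phi^\eps_\rho-\phi_\rho|\le3\delta\eps$. By \eqref{eq:contr}, $|Jm|\le3\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Driving Paths That Force Coalescence}

\begin{lemma}\label{lem:control}
Let $\Pi$ be a word.
\begin{enumerate}
\item[(i)] There is $\eps>0$ with the following property. If $x,y\in D$, $|x-y|<\eps$ and $\Pi(x-y)=0$, then for some $t$ we have $\Phi_{0,t}(x)=\Phi_{0,t}(y)$ for all $b$ in a nonempty open subset of $C([0,t];\R^d)$.
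\item[(ii)] If $\Pi=0$, then for some $t$ the map $\Phi_{0,t}$ is constant on $\ol D$ for all $b$ in a nonempty open subset of $C([0,t];\R^d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Pi=\pi_{\nu_k}\cdots\pi_{\nu_1}$. Fix $x_0\in D$, and choose $p_j$ in the relative interior of the facet with normal $\nu_j$. Let $b$ be piecewise linear, with increments $p_j-x_0$, $-\nu_j$ and $x_0-p_j$ on the three unit subintervals of $I_j=[3j-3,3j]$. During $I_j$, the solution starting at $x_0$ travels to $p_j$, rests there, and returns to $x_0$.

Consider solutions which start in a small ball $\B(x_0,\eps)\subset D$ and are driven by a path close to $b$. By continuity, during $I_j$ such a solution can visit $\prt D$ only in the relative interior of the $j$-th facet. It does visit it, since otherwise its increment over $I_j$ would be close to both $0$ and $-\nu_j$. For two such solutions with the same driving path, the component of their difference parallel to the facet is constant on $I_j$. Their distances from the hyperplane of the facet solve the one-dimensional Skorokhod equation, so they are ordered, and they agree once the larger one vanishes. Thus the difference is multiplied by $\pi_{\nu_j}$ during $I_j$, and by $\Pi$ during $[0,3k]$.

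For (i), precede $b$ by a linear path with increment $x_0-x$. This path, and every path near it, translates $x$ and $y$ into $\B(x_0,\eps)$ without a visit to $\prt D$.

For (ii), let $q$ be a point of $\ol D$ farthest from $x_0$, and let $e=q-x_0$. Then $2\<z-q,e\>\le-|z-q|^2$ for $z\in\ol D$. Every solution driven by $t\mapsto te$ therefore satisfies $d|\phi-q|^2\le-|\phi-q|^2dt$. Follow this driving path for a long time, and then follow a linear path with increment $-e$. By \eqref{eq:contr}, this maps $\ol D$ into $\B(x_0,\eps/2)$, and nearby driving paths map it into $\B(x_0,\eps)$. Now continue with $b$.
\end{proof}

\section{Coalescence of reflected Brownian motions}

Let $B$ be a $d$-dimensional Brownian motion with filtration $(\F_t)$, and let $\Phi$ be the flow driven by $b=B$. For distinct $x,y\in\ol D$, put
\[
X_t=\Phi_{0,t}(x),\quad Y_t=\Phi_{0,t}(y),\quad Z_t=X_t-Y_t,\quad T=\inf\{t\ge0:Z_t=0\}.
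\]

\begin{theorem}\label{thm:facet}
Let $D\subset\R^d$, $d\ge2$, be any bounded convex domain. Almost surely on $\{T<\infty\}$, the point $X_T$ lies in a facet, and $Z_t$ is perpendicular to that facet for all $t$ sufficiently close to $T$. We have $\bP(T<\infty)=0$ for all distinct $x,y\in\ol D$ if and only if $D$ has no facet.
\end{theorem}

For our second result we need one of two hypotheses when $d\ge3$. The first is the hypothesis of \cite{BL}, imposed only at facets.

\begin{assumption}\label{a:perp}
For every $\nu\in\N$, the set of regular points $p$ with $\n(p)\perp\nu$ is null.
\end{assumption}

\begin{assumption}\label{a:an}
There is a closed set $E\subset\prt D$ of $\sigma$-finite $(d-2)$-dimensional Hausdorff measure such that $\prt D\setminus E$ is a real analytic hypersurface.
\end{assumption}

\begin{theorem}\label{thm:words}
Suppose that $d=2$, or that Assumption \ref{a:perp} holds, or that Assumption \ref{a:an} holds. If $x,y\in D$ and $x-y\notin\K$, then $T=\infty$ a.s. Moreover, exactly one of the following occurs.
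\begin{enumerate}
\item[(i)] Some word is zero, and the first time at which $\Phi_{0,t}(\ol D)$ is a single point has a finite exponential moment.
\item[(ii)] No word is zero, and $T=\infty$ a.s.\ for Lebesgue almost every pair $(x,y)$.
\end{enumerate}
\end{theorem}

\begin{remark}
No direction can be removed from $\K$. In every bounded convex domain, if $z\in\K$ and the difference of $x,y\in D$ is a sufficiently small multiple of $z$, then $\bP(T<\infty)>0$ by Lemma \ref{lem:control}.
\end{remark}

\begin{example}
In the plane, case (i) occurs exactly when $\prt D$ contains two perpendicular segments. For a solid right circular cylinder, $\K$ is the line parallel to the axis, so case (ii) occurs. Case (i) does not require $d$ mutually perpendicular facets. The tetrahedron
\[
x_1>0,\qquad x_2>0,\qquad x_1+x_2-1<x_3<(1-x_1-x_2)/2
\]
has normals $\nu_1,\dots,\nu_4$ proportional to $(1,0,0)$, $(0,1,0)$, $(-1,-1,1)$ and $(-1,-1,-2)$, and no three of these are mutually perpendicular. However, $\pi_{\nu_3}(0,0,1)=(1,1,2)/3$, so $\pi_{\nu_4}\pi_{\nu_3}\pi_{\nu_2}\pi_{\nu_1}=0$.
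\end{example}

We begin the proofs with some basic properties of the flow. Neither assumption is used until the proof of Theorem \ref{thm:words}. Statements about $X$ also apply to $Y$, and we add a superscript when the two must be distinguished.

\begin{lemma}\label{lem:local}
Fix $0<s\le t$ and a $d\times d$ matrix $\Pi$. Then $X_s\in D$ a.s., the law of $X_s$ is absolutely continuous, and the derivative $J^X_{s,t}=\nabla\Phi_{s,t}(X_s)$ exists a.s. Moreover,
\begin{equation}\label{eq:local}
\Pi J^X_{s,t}=\Pi J^Y_{s,t}\qquad\text{a.s.\ on }\{\Pi Z_t=0\}.
\end{equation}
\end{lemma}

\begin{proof}
By Blumenthal's law, the Brownian motion $h\mapsto B_{s-h}-B_s$ immediately enters any given nonempty open cone with vertex $0$. Using countably many cones, we see that a.s.\ it immediately enters every open half-space bounded by a hyperplane through $0$. By Lemma \ref{lem:half}, $X_s,Y_s\in D$ a.s. Hence
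\[
(X_s,Z_s)=(X_u+B_s-B_u,Z_u)\qquad\text{for some rational }u<s.
\]
Condition on $\F_u$, separately for each $u$. It follows that $\bP((X_s,Z_s)\in G)=0$ whenever $G$ is a Borel set all of whose sections $\{a:(a,z)\in G\}$ have zero Lebesgue measure. In particular, $X_s$ has a density.

The map $\Phi_{s,t}$ is Lipschitz and independent of $\F_s$, so $J^X_{s,t}$ exists by Rademacher's theorem. Given $\Phi_{s,t}$, define
\[
f_z(a)=\Pi\bigl(\Phi_{s,t}(a)-\Phi_{s,t}(a-z)\bigr),\qquad a\in D\cap(D+z).
\]
For each $z$, we have $\nabla f_z=0$ almost everywhere on $\{f_z=0\}$. Taking $G$ to be the set of $(a,z)$ where $f_z$ vanishes and has a nonzero derivative proves \eqref{eq:local}.
\end{proof}

We will use these derivatives at positive rational times. They satisfy $\|J_{s,t}\|\le1$ and the chain rule $J_{s,t}=J_{u,t}J_{s,u}$.

Let $D_k$, $V$ and $\Lambda$ be as in Lemma \ref{lem:pot}. Let $\Phi^k$ be the flow in $D_k$ driven by $B$, and let $X^k_t=\Phi^k_{0,t}(x)$ for $x\in D_k$, with local time $\ell^k$. The computation in \eqref{eq:contr} gives $|X^k_t-X_t|^2\le2^{1-k}\ell^k_t$. It\^o's formula for $|X^k_t-x_0|^2$, with $x_0\in D_1$, gives $\bE\ell^k_t\le C(1+t)$, uniformly in $k$ and $x$. Summing over $k$, and using a countable dense set of starting points and the Lipschitz property, we find that a.s.
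\begin{equation}\label{eq:approx}
\Phi^k_{0,t}(x)\to\Phi_{0,t}(x)\quad\text{locally uniformly in }(t,x)\in[0,\infty)\times D.
\end{equation}
The uniform distribution is invariant and reversible for reflected Brownian motion in a smooth domain. By \eqref{eq:approx}, the same holds in $D$. By Lemma \ref{lem:local}, an almost sure property of the stationary process also holds for $X$ shifted by any fixed time $s>0$, whatever the starting point.

For $s>0$, let
\[
\tau(s)=\inf\{u\ge s:X_u\in\prt D\},\qquad \sigma(s)=\sup\{u\le s:X_u\in\prt D\},
\]
with $\sup\emptyset=0$. Given $\F_s$, the law of $X_{\tau(s)}$ is harmonic measure, which in a Lipschitz domain is absolutely continuous with respect to surface measure \cite{Dah}. Together with time reversal, this gives the following fact.
\begin{enumerate}
\item[(H)] The point $X_{\tau(s)}$ a.s.\ avoids any given $\F_s$-measurable null set. On $\{\sigma(s)>0\}$, the point $X_{\sigma(s)}$ a.s.\ avoids any given deterministic null set.
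\end{enumerate}
Also, the local time of $X$ increases immediately after $\tau(s)$, a.s. Otherwise $B_{\tau(s)+h}-B_{\tau(s)}$ would initially stay in a half-space, contrary to the strong Markov property.

\begin{lemma}\label{lem:hopf}
With probability $1$, $\Lambda(X_u)$ is bounded on $\{u\in[s,t]:X_u\in D\}$ for all $0<s<t$. For the stationary process one may take $s=0$. In particular, $X$ visits only regular boundary points at positive times.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pot}(i), the boundary term in It\^o's formula for $\Lambda(X^k)$ is nonpositive. Since $\Lambda\ge0$, optional stopping gives
\[
a\,\bP^x\Bigl(\sup_{u\le t}\Lambda(X^k_u)>a\Bigr)\le\Lambda(x)+\tfrac12\bE^x\int_0^t|\Delta\Lambda(X^k_u)|\,du.
\]
Integrate over $x$ in a compact set $Q\subset D$. Invariance of Lebesgue measure, \eqref{eq:approx} and Fatou's lemma yield
\[
a\int_Q\bP^x\Bigl(\sup_{u\le t,\,X_u\in D}\Lambda(X_u)>a\Bigr)dx\le\int_Q\Lambda+\frac t2\int_D|\Delta\Lambda|.
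\]
Letting $a\to\infty$ proves boundedness for the stationary process, and hence for any starting point after a positive time. The last claim follows from Lemma \ref{lem:pot}(iv), because $X_u\in D$ at all positive rational times.
\end{proof}

Let $\Sigma=\{u>0:X_u,Y_u\in\prt D\}$. If $u\in\Sigma$ and $\n(X_u)=-\n(Y_u)$, then by Lemma \ref{lem:half} the path $B$ stays in a hyperplane during some time interval. Almost surely this never happens. If $\n(X_u)=\n(Y_u)$, then $X_u$ and $Y_u$ lie in the same face. So, a.s., for all $u\in\Sigma$,
\begin{equation}\label{eq:par}
\n(X_u)=\pm\n(Y_u)\quad\Longrightarrow\quad\n(X_u)=\n(Y_u)\perp Z_u.
\end{equation}

In a smooth domain, the next lemma is a version of the probabilistic representation of the heat equation on $(d-1)$-forms with absolute boundary conditions \cite{A,IW,H}. We give a direct proof. Derivatives are defined to be $0$ where they do not exist.

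\begin{lemma}\label{lem:ito}
Let $A_u=\adj\nabla\Phi_{0,u}(x)$. For each $t>0$ and almost every $x\in D$, a.s.,
\begin{equation}\label{eq:ito}
A_tV(X_t)=V(x)+\sum_i\int_0^tA_u\prt_iV(X_u)\,dB^i_u+\frac12\int_0^tA_u\Delta V(X_u)\,du.
\end{equation}
\end{lemma}

\begin{proof}
We first work in $D_k$ and write $\Psi_u=\Phi^k_{0,u}$. Call a smooth differential form $\omega$ on $\ol D_k$ {\it admissible} if, for each $t$ and almost every $x$, its pullback at $x$ satisfies, a.s.,
\begin{equation}\label{eq:adm}
\Psi_t^*\omega=\omega+\sum_i\int_0^t\Psi_u^*(\prt_i\omega)\,dB^i_u+\frac12\int_0^t\Psi_u^*(\Delta\omega)\,du.
\end{equation}
A {\it Neumann function} is a smooth function on $\ol D_k$ with zero normal derivative on $\prt D_k$. Every Neumann function $f$ is admissible, by It\^o's formula. Take difference quotients in $x$ in that formula. The quotients of the integrands are bounded, and they converge almost everywhere by Rademacher's theorem. Dominated convergence shows that $df$ is admissible. A wedge product of admissible forms is admissible, by It\^o's product rule and the identity
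\[
\Delta(\omega\wedge\eta)=\Delta\omega\wedge\eta+2\sum_i\prt_i\omega\wedge\prt_i\eta+\omega\wedge\Delta\eta.
\]
So every finite sum of forms $f_0\,df_1\wedge\dots\wedge df_{d-1}$ with Neumann functions $f_j$ is admissible.

We claim that $\omega=\det(V,\cdot,\dots,\cdot)$ is such a sum. By Lemma \ref{lem:pot}(i), both $d\omega$ and the contraction of $\omega$ with the normal vanish on $\prt D_k$. Multiplication by a Neumann function preserves these two conditions. Partitions of unity and cutoffs can be chosen to be constant along normal segments near $\prt D_k$, and hence Neumann. We may therefore assume that $\omega$ is supported in the interior or in one boundary chart.

In the interior case, expand $\omega$ in Cartesian coordinates and cut off the coordinate functions away from its support. In the boundary case, use normal coordinates $(y^1,\dots,y^{d-1},\rho)$, where $\rho$ is the distance to $\prt D_k$. Write
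\[
\omega=a\,dy+\sum_jc_j\,d\rho\wedge\theta_j,
\]
where $dy=dy^1\wedge\dots\wedge dy^{d-1}$, and $\theta_j$ is the product omitting $dy^j$, signed so that $dy^j\wedge\theta_j=dy$. The two boundary conditions give $c_j=0$ and $\prt_\rho a=0$ at $\rho=0$. With $f_j(y,\rho)=\int_0^\rho c_j(y,r)\,dr$, we have
\[
\omega=\Bigl(a-\sum_j\frac{\prt f_j}{\prt y^j}\Bigr)dy+\sum_jdf_j\wedge\theta_j.
\]
The coefficient of $dy$ and the functions $f_j$ and $y^j$ all have zero $\rho$-derivative at $\rho=0$. Multiply this identity by a Neumann cutoff equal to $1$ on the support of $\omega$, and then cut off $f_j$ and $y^j$ outside a slightly larger set. This proves the claim.

Since $\det(v,Jv_1,\dots,Jv_{d-1})=\det((\adj J)v,v_1,\dots,v_{d-1})$, equation \eqref{eq:adm} for $\omega$ is exactly \eqref{eq:ito} with $X^k$ and $A^k_u=\adj\nabla\Phi^k_{0,u}$ in place of $X$ and $A_u$.

It remains to let $k\to\infty$. If uniformly Lipschitz maps converge locally uniformly, then the minors of their derivatives converge weak-$*$ in $L^\infty$; see \cite[Chapter 8]{Dac}. Let $Q\subset D$ be compact and let $\Omega$ be the probability space. By \eqref{eq:approx} and bounded convergence, $A^k\to A$ weak-$*$ in $L^\infty(Q\times[0,t]\times\Omega)$, and likewise at the fixed time $t$.

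For $h\in L^2(D)$, invariance of Lebesgue measure shows that $h(X^k_u)$ and $h(X_u)$ have norm at most $\|h\|_{L^2(D)}$ in $L^2(Q\times\Omega)$. Approximating $h$ by bounded continuous functions, we see that $h(X^k)\to h(X)$ strongly in $L^2(Q\times[0,t]\times\Omega)$, and likewise at time $t$. By Lemma \ref{lem:pot}(ii), this applies to $V$, $\prt_iV$ and $\Delta V$. Hence the left side of \eqref{eq:ito} and all the integrands converge weakly in $L^2$. Stochastic and Lebesgue integration are bounded linear operators, so they preserve weak convergence.
\end{proof}

Call an interval $[s,t]$ with positive rational endpoints {\it short} for $X$ if $J_{s,t}$ has rank at least $d-1$. By the chain rule, its subintervals with rational endpoints are then short as well.

\begin{lemma}\label{lem:rank}
With probability $1$, every $r>0$ is an interior point of a short interval.
\end{lemma}

\begin{proof}
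It suffices to consider the stationary process on $[0,1]$. Let $t_j=j/k$ and
\[
R_j=(\adj J_{t_j,t_{j+2}})V(X_{t_{j+2}})-V(X_{t_j}),\qquad 0\le j\le k-2.
\]
The process $U_t=\int_0^t|\nabla V(X_u)|^2du$ is finite and continuous, by Lemma \ref{lem:pot}(ii). Lemma \ref{lem:ito}, applied at time $t_j$, gives $R_j=M_j+O(1/k)$, where $M_j$ is a stochastic integral with quadratic variation at most $U_{t_{j+2}}-U_{t_j}$. Use a superscript $a$ to indicate stopping when $U$ reaches $a$. By the Burkholder--Davis--Gundy inequality,
\[
\bE\max_j|M^a_j|^4\le C\,\bE\sum_j\bigl(U^a_{t_{j+2}}-U^a_{t_j}\bigr)^2\le2Ca\,\bE\max_j\bigl(U^a_{t_{j+2}}-U^a_{t_j}\bigr).
\]
The right side tends to $0$ as $k\to\infty$. Since $a$ is arbitrary, $\max_j|R_j|\to0$ in probability, and so a.s.\ along a subsequence.

By Lemmas \ref{lem:pot}(iii) and \ref{lem:hopf}, there is a random $c>0$ such that $|V(X_u)|\ge c$ whenever $u\le1$ and $X_u\in D$ is close to $\prt D$. Take a large $k$ in the subsequence. If $X$ avoids $\prt D$ on $[t_j,t_{j+2}]$, then $J_{t_j,t_{j+2}}=\Id$. Otherwise $X_{t_j}$ is close to $\prt D$, so $|V(X_{t_j})|\ge c>|R_j|$, and therefore $\adj J_{t_j,t_{j+2}}\ne0$. The interiors of these intervals cover $(0,1)$.
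\end{proof}

Lemma \ref{lem:der} shows that, a.s., for every interval $[s,t]$ with positive rational endpoints during which $X$ visits $\prt D$,
\begin{equation}\label{eq:ker}
\ker J_{s,t}\supset\R\,\n(X_{\tau(s)}),\qquad \operatorname{range}J_{s,t}\subset\n(X_{\sigma(t)})^\perp.
\end{equation}
If the interval is short, both inclusions are equalities.

An {\it excursion interval} is a nonempty interval $(\alpha,\beta)$ on which $X\in D$, with $X_\alpha,X_\beta\in\prt D$.

\begin{lemma}\label{lem:cos}
With probability $1$, for every short interval $[s,t]$,
\[
\prod|\<\n(X_\alpha),\n(X_\beta)\>|\ge\|\adj J_{s,t}\|>0,
\]
where the product is over all excursion intervals contained in $[s,t]$.
\end{lemma}

\begin{proof}
Take finitely many excursion intervals $(\alpha_i,\beta_i)$, $1\le i\le k$, in increasing order. Choose rational $u_i\in(\alpha_i,\beta_i)$, and put $u_0=s$ and $u_{k+1}=t$. By \eqref{eq:adj} and \eqref{eq:ker},
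\[
\adj J_{u_i,u_{i+1}}=c_i\,\n(X_{\tau(u_i)})\,\n(X_{\sigma(u_{i+1})})^\top,\qquad|c_i|\le1.
\]
The product of these matrices, in increasing order of $i$, is $\adj J_{s,t}$. Since $\sigma(u_i)=\alpha_i$ and $\tau(u_i)=\beta_i$, its norm is at most $\prod_{i=1}^k|\<\n(X_{\alpha_i}),\n(X_{\beta_i})\>|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:facet}]
Work on $\{T<\infty\}$. Then $T\in\Sigma$, because $Z$ is locally constant while both processes are in $D$. Let $\nu=\n(X_T)$. Choose rationals $0<s_0<T<t$ such that $[s_0,t]$ is short for both processes and neither of them meets the normal $-\nu$ during this interval. By \eqref{eq:local} with $\Pi=\Id$, we may define
\[
J_s=J^X_{s,t}=J^Y_{s,t}\qquad\text{for rational }s\in(0,T).
\]

We will use the following observation twice.
\begin{enumerate}
\item[(C)] If $(\alpha,\beta)\subset(0,T)$ is disjoint from $\Sigma$, then $J_s$ is the same for all rational $s\in(\alpha,\beta)$, and its kernel contains every normal met by $X$ or $Y$ during $(\alpha,\beta]$.
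\end{enumerate}
Indeed, every point of $(\alpha,\beta)$ has a neighborhood on which one of the processes avoids $\prt D$, and $J_s$ is constant there by the chain rule for that process. If $u\in(\alpha,\beta]$ and $X_u\in\prt D$, then $J_s\n(X_{\tau(s)})=0$ for rational $s\in(\alpha,u)$, and $\n(X_{\tau(s)})\to\n(X_u)$ as $s\uparrow u$. The same argument applies to $Y$.

For rational $s\in[s_0,T)$, the kernel of $J_s$ is a line, spanned both by $\n(X_{\tau^X(s)})$ and by $\n(Y_{\tau^Y(s)})$. Letting $s$ increase to a point of $\Sigma$ and using \eqref{eq:par}, we obtain
\begin{equation}\label{eq:tan}
\n(X_u)=\n(Y_u)\perp Z_u\qquad\text{for all }u\in\Sigma\cap(s_0,T].
\end{equation}

We next show that $\Sigma\cap(s_0,T)$ is empty. Suppose that it contains a point $r$, and let $(\alpha,\beta)$ be a component of $[r,T]\setminus\Sigma$. By (C), all normals met during $(\alpha,\beta]$ are equal to $\pm m$, where $m=\n(X_\beta)$. So $Z_\beta-Z_\alpha\in\R m$, and \eqref{eq:tan} gives $Z_\beta=\pi_mZ_\alpha$. Since $Z_\alpha\perp\n(X_\alpha)$, we have $\<Z_\alpha,m\>^2\le|Z_\alpha|^2(1-\<\n(X_\alpha),m\>^2)$. Thus
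\begin{equation}\label{eq:step}
|Z_\beta|\ge|\<\n(X_\alpha),m\>|\,|Z_\alpha|.
\end{equation}
If the factor in \eqref{eq:step} is not $1$, then continuity of $\n$ shows that an excursion of $X$ starts at $\alpha$. It ends during $(\alpha,\beta]$, at a point with normal $\pm m$. By Lemma \ref{lem:cos}, the product of these factors over all components is some number $c>0$.

By \eqref{eq:contr} and \eqref{eq:tan}, the measure $d|Z|^2$ does not charge $\Sigma\cap[r,T]$. Since $|Z|$ is nonincreasing, it follows that for every $u\in(r,T)$,
\[
\log\frac{|Z_u|}{|Z_r|}=\sum_{(\alpha,\beta):\,\alpha<u}\log\frac{|Z_{\beta\wedge u}|}{|Z_\alpha|}\ge\log c.
\]
This contradicts $Z_T=0$.

We may now apply (C) to $(s_0,T)$. Every normal met during $(s_0,T]$ equals $\nu$, and therefore $Z_u\in\R\nu$ for $u\in[s_0,T]$. As $Z$ is not constant on this interval, one of the processes, say $X$, has $\tau(s_0)<T$. For rational $s\in(\tau(s_0),T)$, the point $X_{\tau(s)}$ lies in the face with normal $\n(X_{\tau(s_0)})=\nu$. This face is $\F_s$-measurable on $\{\tau(s_0)<s\}$, so by (H) it is not null. Hence it is a facet.

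In particular, $T=\infty$ a.s.\ if there is no facet. Conversely, if $\nu\in\N$, apply Lemma \ref{lem:control}(i) with $\Pi=\pi_\nu$. Since Wiener measure has full support, this gives distinct $x$ and $y$ with $\bP(T<\infty)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
The dichotomy follows from the first assertion. If no word is zero, then $\K$ is a countable union of proper subspaces, which gives (ii). If some word is zero, take $t$ from Lemma \ref{lem:control}(ii). The events that $\Phi_{jt,(j+1)t}$ is constant, $j\ge0$, are independent and have the same positive probability, which gives (i). It remains to show that $x-y\in\K$ a.s.\ on $\{T<\infty\}$.

\medskip
\noindent{\it Proof under Assumption \ref{a:perp}.}
Keep $\nu\in\N$, $s_0$ and $J_s$ from the previous proof, and let $r=\sup(\Sigma\cap(0,T))\le s_0$. By (C), $J_s$ is constant on $(r,T)$, with kernel $\R\nu$, and all normals met during $(r,T]$ are $\pm\nu$. Hence $Z_r$ is a nonzero multiple of $\nu$. If $r=0$, then $x-y\in\ker\pi_\nu\subset\K$.

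Suppose that $r>0$, so that $r\in\Sigma$. By (H) and the assumption,
\begin{equation}\label{eq:notperp}
\<\n(X_{\sigma(u)}),\nu\>\ne0\qquad\text{for all rational }u>r,
\end{equation}
and similarly for $Y$. Take rationals $s<r<u<T$ such that $[s,u]$ is short for both processes. By \eqref{eq:ker} and \eqref{eq:notperp}, $J_u$ is injective on the range of $J^X_{s,u}$. So the kernel of $J_s=J_uJ^X_{s,u}$ is spanned by $\n(X_{\tau^X(s)})$. For the same reason it is spanned by $\n(Y_{\tau^Y(s)})$. Letting $s\uparrow r$ and using \eqref{eq:par}, we get $\n(X_r)\perp Z_r$, that is, $\n(X_r)\perp\nu$. The normals met during $(r,T]$ are $\pm\nu$, so by continuity of $\n$ the process $X$ avoids $\prt D$ just after $r$. Thus $r=\sigma(u)$ for some rational $u>r$, contrary to \eqref{eq:notperp}.

\medskip
\noindent{\it Proof for $d=2$.}
If two facets are perpendicular, the product of their projections is zero and $\K=\R^2$. Otherwise Assumption \ref{a:perp} holds, because for $\nu\in\N$ the set $\{\n\perp\nu\}$ is contained in two faces, neither of which is a facet.

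\medskip
\noindent{\it Proof under Assumption \ref{a:an}.}
We may assume that $d\ge3$. A set of $\sigma$-finite $(d-2)$-dimensional measure has zero $H^1$-capacity \cite[Section 4.7]{EG}. Such a set is a.s.\ not visited by the stationary diffusion associated with the Neumann Dirichlet form of $D$ \cite[Theorem 4.2.1]{FOT}, and this diffusion solves the Skorokhod equation \cite{BH}. So $X$ and $Y$ avoid $E$.

Cover $\prt D\setminus E$ by countably many connected relatively open subsets, called patches. Let $N(O)$ be the span of the normals on a patch $O$. If a subspace $W$ does not contain $N(O)$, then $\{p\in O:\n(p)\in W\}$ is null, by analyticity. Hence (H) implies that for rational $u>0$ and any $\F_u$-measurable subspace $W$, a.s.,
\begin{equation}\label{eq:gen}
X_{\tau(u)}\in O\ \text{ and }\ \n(X_{\tau(u)})\in W\quad\Longrightarrow\quad N(O)\subset W.
\end{equation}
The same holds with $\sigma(u)$ in place of $\tau(u)$ if $W$ is deterministic. Only countably many instances of these statements will be used.

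Every $r>0$ is interior to an interval which is short for both processes and during which each process visits $\prt D$ only within one patch. Let $s<t$ be rationals in such an interval, and let $\Pi$ be a word with $\Pi Z_t=0$. We will prove that
\begin{equation}\label{eq:goal}
\Pi Z_s=0\qquad\text{or}\qquad Z_t=\pi_\nu Z_s\ \text{ for some }\nu\in\N.
\end{equation}
In either case $Z_s\in\K$. By compactness, $Z_t\in\K$ then implies $Z_s\in\K$ for all rationals $0<s<t$. This will finish the proof, since $Z_t=0\in\K$ for $t>T$, and $Z_s=x-y$ for small $s$.

Let $N^X$ be the span of the normals on the patch visited by $X$, or $\{0\}$ if $X$ avoids $\prt D$ on $[s,t]$. Define $N^Y$ in the same way. Then
\begin{equation}\label{eq:two}
Z_t-Z_s\in N^X+N^Y,\qquad \Pi J^X_{u,t}=\Pi J^Y_{u,t}\quad\text{for rational }u\in[s,t].
\end{equation}
We first note that, for rational $u\in[s,t]$ such that $X$ visits $\prt D$ during $[u,t]$,
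\begin{equation}\label{eq:alt}
\Pi J^X_{u,t}N^X=\{0\}\quad\Longrightarrow\quad N^X\subset\ker\Pi\ \text{ or }\ \dim N^X=1.
\end{equation}
To see this, let $m=\n(X_{\sigma(t)})$. Lemma \ref{lem:der}(i), the equalities in \eqref{eq:ker}, and a dimension count give $J^X_{u,t}N^X=N^X\cap m^\perp$. If $\ker\Pi$ contains this subspace but not $N^X$, then $m$ spans the line $N^X\cap(N^X\cap\ker\Pi)^\perp$. This line depends only on the patch and on $\Pi$, so it contains $N^X$ by the version of \eqref{eq:gen} for $\sigma(t)$.

Suppose first that $X$ and $Y$ visit $\prt D$ at exactly the same times in $[s,t]$. If there are no such times, then $Z_t=Z_s$. Otherwise, for rational $u\in[s,\sigma(t))$, the point $X_{\tau(u)}$ belongs to $\prt D\cap(\prt D+Z_u)$. Two Lipschitz hypersurfaces have the same tangent plane at almost every point of their intersection. By (H) and \eqref{eq:par}, it follows that $\n(X_{\tau(u)})=\n(Y_{\tau(u)})\perp Z_u$. Now \eqref{eq:gen}, with $W=Z_u^\perp$, gives $Z_u\perp N^X+N^Y$. By continuity, this also holds for $Z_{\sigma(t)}=Z_t$. So $Z_t=Z_s$ by \eqref{eq:two}, and \eqref{eq:goal} holds.

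In the remaining case, after interchanging $X$ and $Y$ if necessary, there is an interval $[u,u']\subset[s,t]$ with rational endpoints during which $X$ visits $\prt D$ and $Y$ does not. By \eqref{eq:two}, $\Pi J^X_{v,t}$ is the same for all rational $v\in[u,u']$. Since $X$ returns to $\prt D$ immediately after each $\tau(v)$, we can choose rationals $v_i$ with
\[
u=v_1<\tau(v_1)<v_2<\dots<v_d<\tau(v_d)<u'.
\]
Apply \eqref{eq:gen} at each $v_i$, with $W$ the span of the normals at the earlier times $\tau(v_j)$. This shows that the vectors $\n(X_{\tau(v_i)})$ span $N^X$. By \eqref{eq:ker}, they are all annihilated by $\Pi J^X_{u,t}$. Thus \eqref{eq:alt} applies, and there are two possibilities.

If $N^X\subset\ker\Pi$, then $\Pi J^Y_{s,t}=\Pi J^X_{s,t}=\Pi$ by Lemma \ref{lem:der}(i). If $Y$ visits $\prt D$ during $[s,t]$, then \eqref{eq:ker} shows that the normal at its first visit lies in $\ker\Pi$. So $N^Y\subset\ker\Pi$ by \eqref{eq:gen}. This inclusion is trivial if there is no visit. Hence $\Pi Z_s=0$ by \eqref{eq:two}.

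Otherwise $\dim N^X=1$, and the patch visited by $X$ lies in a facet whose normal $\nu$ satisfies $\Pi\nu\ne0$. For rational $v\in[s,t]$, Lemma \ref{lem:der} gives $J^X_{v,t}=\pi_\nu$ if $v<\sigma^X(t)$, and $J^X_{v,t}=\Id$ if $v>\sigma^X(t)$. In particular, $\Pi J^Y_{s,t}=\Pi\pi_\nu\ne\Pi$, so $Y$ visits $\prt D$ and $N^Y\not\subset\ker\Pi$. By \eqref{eq:ker}, and by \eqref{eq:gen} with $W=\ker(\Pi\pi_\nu)$, we have $\Pi J^Y_{s,t}N^Y=\{0\}$. Then \eqref{eq:alt}, applied to $Y$, shows that $N^Y=\R\nu'$ for a unit vector $\nu'$, and so $J^Y_{s,t}=\pi_{\nu'}$. The equality $\Pi\pi_{\nu'}=\Pi\pi_\nu$ means that $(\Pi\nu')(\nu')^\top=(\Pi\nu)\nu^\top\ne0$, which forces $\nu'=\pm\nu$.

Finally, $\sigma^X(t)=\sigma^Y(t)$, because each is the time at which the common matrix in \eqref{eq:two} changes from $\Pi\pi_\nu$ to $\Pi$. By \eqref{eq:par}, $Z_t=Z_{\sigma(t)}\perp\nu$. Since $Z_t-Z_s\in\R\nu$, we conclude that $Z_t=\pi_\nu Z_s$. This proves \eqref{eq:goal}.
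\end{proof}

\end{document}
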